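# Heat transfer through the side wall of a Rayleigh-Bénard cell: sharp bounds from the equations of motion

Claude

*Autonomous unpublished manuscript*

**Summary.** The side-wall correction to the Nusselt number is usually estimated with a fitted model, in which it grows as $(W\,Nu)^{1/2}$, where $W$ is the wall number. Here the heat current $J$ passing from the hot plate into the wall is bounded directly from the Boussinesq equations, with no adjustable parameter. There are three results. First, for a cell of aspect ratio $\Gamma$ and wall-to-fluid conductivity ratio $k$, every flow at every Prandtl number obeys $J\le\frac{4k}{\pi\Gamma}\ln(Ra\,Nu)+C$ at large $Ra$. The correction therefore cannot keep growing as a power of $Ra$. Second, $J\le2.2\,(W^2Ra\,Nu/\Gamma^2)^{1/5}+C_\Gamma(1+W)$, which is the relevant bound for thin walls. The constant $4k/\pi\Gamma$ and the exponent $1/5$ are optimal among flows obeying the heat equation and the energy balance. Third, at large Prandtl number the square-root dependence on $W$ is proved as an upper bound: $J\le CW^{1/2}Ra^{1/6+\varepsilon}$.

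## 1. INTRODUCTION

A convection experiment measures the total heat current between two plates. Part of it leaves the hot plate through the side wall and only then enters the fluid. Subtracting the conductance of the empty cell does not remove this part, as Ahlers [3] and Roche *et al.* [2] pointed out.

Let $W$ be the ratio of the conductance of the empty cell to that of the fluid at rest, and let $\Gamma$ be the ratio of diameter to height. Roche, Castaing, Chabaud and Hébral [1] treat the wall as an extension of the plate and obtain

$$Nu_{mea}-Nu_{cor}=\frac{A^2}{\Gamma}\left(\sqrt{1+\frac{2W\Gamma Nu_{cor}}{A^2}}-1\right)\simeq A\sqrt{\frac{2W\,Nu_{cor}}{\Gamma}} .\tag{1}$$

Their model assumes a thin wall, an isothermal bulk and a lateral boundary layer of thickness proportional to $1/Nu$. The value $A=0.8$ is fitted. The effect has since been simulated [4–6], and such corrections remain part of the analysis of cryogenic data [7].

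Rigorous work has concerned the total current. One has $Nu\le CRa^{1/2}$ [8,9], with better bounds at large Prandtl number [10,11] and extensions to imperfectly conducting plates [12]. I know of no rigorous estimate of the side-wall current in a convecting cell.

This paper supplies one. Bounding a current with a cut-off function and the maximum principle follows [13,14]. The new step is to localise the cut-off at the junction of plate and wall, and to continue it into the solid as a subharmonic function.

Section 2 defines the currents, and Section 3 gives estimates in the wall and in the fluid. Section 4 contains the bounds, their optimality and their Prandtl number dependence. Section 5 discusses their scope.

## 2. THE CELL AND ITS HEAT CURRENTS

### 2.1 Equations

The units are the cell height, the thermal diffusion time and the applied temperature difference. With $R=\Gamma/2$ and $0<z<1$, the fluid occupies $\Omega=\{r<R\}$ and the wall occupies $\Omega_w=\{R<r<R+b\}$. Their interface is $\Sigma$. As in [6], the plates extend under and over the wall. The closed annulus $z=0$, $R\le r\le R+b$ is called the *foot*.

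The conductivity $K$ is $1$ in the fluid and $k$ in the wall. The heat capacity $\sigma$ is $1$ in the fluid and any positive constant in the wall. The equations are

$$Pr^{-1}(\partial_tu+u\cdot\nabla u)+\nabla p=\Delta u+Ra\,Te_z,\qquad\nabla\cdot u=0\quad\text{in }\Omega,$$

$$\sigma\partial_tT+u\cdot\nabla T=\nabla\cdot(K\nabla T)\quad\text{in the whole cell}.\tag{2}$$

The velocity vanishes on $\partial\Omega$ and in the wall. The temperature is $1$ at $z=0$ and $0$ at $z=1$, and the outer surface is insulated. A *solution* is any Leray–Hopf weak solution with $0\le T\le1$. We write $\theta=1-T$.

All volume and surface integrals are divided by $\pi R^2$. The area of $\Sigma$ is then $P=2/R=4/\Gamma$, and

$$W=k(2Rb+b^2)/R^2\ge Pkb .$$

### 2.2 Mean balances

An overbar is a time average along any sequence of intervals $(0,t_n)$, $t_n\to\infty$, on which the averages below converge, weakly in the case of fields. The mean heat flux

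$$q=\overline{uT}-K\nabla\overline T$$

is square integrable, divergence free and tangent to the outer surface. The total current is $Q=\int q_z$. Subtracting the empty cell gives the measured Nusselt number

$$Nu=Q-W=1+\int\overline{u_zT}.$$

The energy inequality, and (2) tested with $\theta-z$, give

$$E:=\int\overline{|\nabla u|^2}\le Ra\,(Nu-1),\qquad\int K\,\overline{|\nabla T|^2}=Q.\tag{3}$$

### 2.3 The side-wall current

**Lemma 1.** *There is a nonnegative measure $\mu$ of mass $Q$ on the hot plate such that*

$$\int\varphi\,d\mu=-\int q\cdot\nabla\varphi\tag{4}$$

*for every continuous $\varphi\in H^1$ vanishing at $z=1$. It is the weak limit of $K\overline\theta(\cdot,\epsilon)/\epsilon$ as $\epsilon\to0$.*

*Proof.* The right side of (4) depends only on the trace of $\varphi$ at $z=0$. For a smooth trace $f$, take $\varphi=f\,(1-z/\epsilon)_+$.

The horizontal part of $q$ contributes $O(\epsilon^{1/2})$. So does $\overline{u_zT}$, because $\int_{z<\epsilon}|u_z|\le C\epsilon^{3/2}\|\nabla u\|_2$. What remains is $\int Kf\,\overline\theta(\cdot,\epsilon)/\epsilon$, which is nonnegative when $f\ge0$.

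The Riesz theorem and density give (4). The choice $\varphi=1-z$ gives the mass. ∎

Define $J=\mu(\text{foot})$. The current through the wetted part of the plate is $Nu_{wet}=Q-J$, so the side-wall correction is

$$Nu-Nu_{wet}=J-W .$$

This excess current is what (1) models. Since $\mu\ge0$, it is at least $-W$. Also,

$$J\le-\int q\cdot\nabla\varphi\qquad\text{whenever }\varphi\ge0,\quad\varphi=1\text{ on the foot},\quad\varphi|_{z=1}=0.\tag{5}$$

## 3. PROPERTIES OF THE WALL AND OF THE ADJACENT FLUID

### 3.1 Conduction in the wall

Put $x=r-R$. We use the classical conduction solution [15]

$$H(x,z)=\frac2\pi\arctan\frac{\sinh(\pi z/2b)}{\sin(\pi x/2b)} .$$

It is harmonic in $(x,z)$ and odd in $z$. It satisfies $H(0,z)=\operatorname{sign}z$ and $\partial_xH(b,z)=0$. For $0<\ell\le1$ define

$$\Phi_0=1-\frac1{2\ell}\int_{-\ell}^{\ell}H(x,z+t)\,dt,\qquad\Phi=(1-z)\Phi_0 .$$

Then $\Phi$ equals $1$ on the foot and $0$ at $z=1$. On $\Sigma$ it equals $g(z)=(1-z)(1-z/\ell)_+$. Set

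$$F(\ell)=\frac{2k}{\pi\ell}\int_0^\ell\ln\coth\frac{\pi t}{4b}\,dt .$$

**Lemma 2.** *One has $\Phi\ge0$ and $\partial_x\Phi\ge0$. For every nonnegative $f\in H^1(\Omega_w)$,*

$$\int_{\Omega_w}\nabla f\cdot\nabla\Phi\le\int_{\rm foot}f\,|\partial_z\Phi|-\int_\Sigma f\,\partial_x\Phi .\tag{6}$$

*Moreover,*

$$k\int_{\rm foot}|\partial_z\Phi|\le W+\frac WR+PF(\ell),\qquad F(\ell)\le\min\left\{\frac{kb}\ell,\ \frac{2k}\pi\Big[1+\ln\Big(1+\frac{4b}{\pi\ell}\Big)\Big]\right\}.\tag{7}$$

*Proof.* Since $|H|\le1$ and $H$ increases with $z$, we have $\Phi_0\ge0$ and $\partial_z\Phi_0\le0$. By oddness, $\Phi_0=1-(2\ell)^{-1}\int_{|z-\ell|}^{z+\ell}H\,dt$. Since $\partial_xH\le0$ for $t\ge0$, this gives $\partial_x\Phi_0\ge0$. The three-dimensional Laplacian is therefore

$$\Delta\Phi=(1-z)\,r^{-1}\partial_x\Phi_0-2\partial_z\Phi_0\ge0 .$$

The outward derivative of $\Phi$ is zero at $x=b$ and nonpositive at $z=1$. The gradient has only a logarithmic singularity, at $(x,z)=(0,\ell)$. Green's formula thus applies and gives (6).

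On the foot, $|\partial_z\Phi|=1+H(x,\ell)/\ell$. With $X=\pi x/2b$ and $Z=\pi z/2b$,

$$\partial_zH=\frac{\cosh Z\,\sin X}{b\,(\cosh^2Z-\cos^2X)}\le\frac1{b\sin X}\le\frac1x,\qquad\int_0^b\partial_zH\,dx=\frac2\pi\ln\coth\frac Z2 .$$

Hence $k\int_0^bH(x,\ell)\,dx=\ell F(\ell)$ and $xH(x,\ell)\le\ell$. The area element is $P(1+x/R)\,dx$, and $Pkb\le W$. This proves the first inequality in (7).

The bounds on $F$ follow from $H\le1$ and from $\coth y\le1+1/y$, respectively. ∎

### 3.2 Transport near the junction

For $0<\delta\le R$, continue $\Phi$ into the fluid as

$$\varphi=g(z)\chi(r),\qquad\chi=\big(1-(R-r)/\delta\big)_+ .$$

**Lemma 3.** *One has*

$$\int_\Omega\nabla\overline T\cdot\nabla\varphi\le1+\frac P2\Big(\frac\ell\delta+\frac\delta\ell\Big),\qquad\Big|\int_\Omega\overline{Tu}\cdot\nabla\varphi\Big|\le\frac16\sqrt{P\ell\delta E}.$$

*Proof.* The function $g$ is convex and $0\le T\le1$, so

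$$\int_0^1g'\,\partial_zT\,dz\le-g'(0)=1+1/\ell .$$

The horizontal integral of $\chi$ is at most $P\delta/2\le1$. Radially,

$$\int_{R-\delta}^R\chi'\,\partial_rT\,r\,dr\le R/\delta,$$

and $\int g\,dz\le\ell/2$. These facts give the first inequality.

For the second, $\int u\cdot\nabla\varphi=0$, so $T$ may be replaced by $T-\frac12$. The no-slip condition gives

$$r|u_r|\le\int_r^R|\partial_ru_r|\,r'dr',\qquad|u_z|\le\int_0^z|\partial_zu_z|\,dz' .$$

Exchanging the order of integration yields

$$\Big|\int Tu\cdot\nabla\varphi\Big|\le\frac12\int_\Omega\varphi\,\big(|\partial_ru_r|+|\partial_zu_z|\big).$$

Both derivatives are diagonal entries of the strain tensor $S$. For incompressible no-slip fields, $2\int|S|^2=\int|\nabla u|^2$. The bracket therefore has $L^2$ norm at most $\|\nabla u\|_2$. Finally $\int_\Omega\varphi^2\le P\ell\delta/9$, and the Cauchy–Schwarz inequality completes the proof. ∎

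## 4. RESULTS AND ANALYSIS

### 4.1 A bound for all Rayleigh and Prandtl numbers

**Theorem 1.** *For every solution, every $0<\ell\le1$ and every $0<\delta\le R$,*

$$J-W\le1+\frac WR+P\left[F(\ell)+\frac12\Big(\frac\ell\delta+\frac\delta\ell\Big)+\frac16\sqrt{\frac{\ell\delta E}P}\right].\tag{8}$$

*The same holds for any incompressible no-slip flow of mean enstrophy $E$ with a temperature obeying (2).*

*Proof.* Use (5) with the function of Section 3. In the wall apply (6) with $f=\overline T$, and then (7). In the fluid apply Lemma 3. ∎

By (3), $E$ may be replaced by the measured quantity $Ra\,Nu$. Two choices of $\ell$ and $\delta$ are useful.

**Corollary.** *(a) If $\lambda=(12k/\pi)\sqrt{P/(Ra\,Nu)}\le\min(1,R)$, then*

$$J-W\le1+\frac WR+P\left\{1+\frac{2k}\pi\left[2+\ln\left(1+\frac b{3k}\sqrt{\frac{Ra\,Nu}P}\right)\right]\right\}.\tag{9}$$

*(b) In all cases, with $C_\Gamma$ depending only on $\Gamma$,*

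$$J\le2.2\left(\frac{W^2Ra\,Nu}{\Gamma^2}\right)^{1/5}+C_\Gamma(1+W).\tag{10}$$

*Proof.* For (a), take $\ell=\delta=\lambda$.

For (b), put $w=kb$ and

$$j_*=\Big(\frac{w^2Ra\,Nu}{128P}\Big)^{1/5},\qquad j=j_*+1+w(1+1/R),\qquad\ell=\frac wj,\qquad\delta=\frac w{2j^2}.$$

The bracket in (8) is at most $2j+1/(4j)+\frac43j_*$. Now use $Pw\le W$, $P=4/\Gamma$ and $\frac{10}3\,8^{-1/5}<2.2$. ∎

The same argument with $\varphi=(1-z/\ell)_+$ across the whole cell gives $Q\le(1+W)/\ell+\sqrt{\ell E}$. In a fixed cell this yields $Nu\le CRa^{1/2}$ for $Ra\ge1$. Inequality (9) then gives, at large $Ra$ and uniformly in $Pr$,

$$J\le\frac{4k}{\pi\Gamma}\ln(Ra\,Nu)+C\le\frac6{\pi\Gamma}\,k\ln Ra+C' .$$

Consequently, along any family of flows in a fixed cell with $Nu/(\ln Ra)^2\to\infty$, formula (1) overestimates the excess current by an unbounded factor. Along such a family $Nu_{wet}/Nu\to1$, so the two Nusselt numbers have the same asymptotic exponent.

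The bound can also be evaluated. Take $k=0.3$, $b=0.01$, $\Gamma=1$, $Ra=10^{12}$ and $Nu=550$, illustrative values for water in an acrylic cell. Then (9) gives $J-W<16$. The correction is below 3% whatever the structure of the flow.

### 4.2 Optimality of the logarithm

Let $J^*(\mathcal E)$ be the supremum of $J$ over smooth steady incompressible flows, compactly supported in $\Omega$, with $E\le\mathcal E$. The temperature is the steady solution of (2). Any such flow with $Nu>1$ obeys the exact energy balance for $Ra=E/(Nu-1)$.

As in [16], we use test functions that are nearly constant along streamlines. For Lipschitz $\xi$ with compact support in $\Omega$, (2) and (3) give

$$\Big|\int\theta\,u\cdot\nabla\xi\Big|=\Big|\int\nabla\theta\cdot\nabla\xi\Big|\le Q^{1/2}\|\nabla\xi\|_2 .\tag{11}$$

We work in the coordinates $s=R\vartheta$, $y=(R^2-r^2)/2R$ and $z$, where $\vartheta$ is the azimuth. They preserve volume. For $y\le R/4$ they change Sobolev norms only by factors depending on $R$.

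**Theorem 2.** *In a fixed cell, for large $\mathcal E$,*

$$\frac{4k}{\pi\Gamma}\big(\ln\mathcal E-22\ln\ln\mathcal E\big)-C\le J^*(\mathcal E)\le\frac{4k}{\pi\Gamma}\ln\mathcal E+C .$$

*Proof.* The upper bound is (9) with $\mathcal E$ in place of $Ra\,Nu$. For the lower bound we cool the wall with one fast roll.

*The flow.* For small $\ell$ put $L=\ln(1/4\ell)$, $\eta=L^{-3}$, $M=L^5$ and $a=R/4$. On the trapezoid $0<\tau:=y/z<a$, $\ell<z<1$, let

$$\rho=\tau(a-\tau)(1-\ell/z)(1-z).$$

Choose a smooth nondecreasing function $B$, equal to $0$ below $1$ and to $1$ above $2$. Put $\psi=MB(\rho/\eta)$, extended by zero. The flow has components $(-\partial_z\psi,\partial_y\psi)$ along $(y,z)$.

Since $|\nabla^n\rho|\le Cz^{-n}$ for $n=1,2$, and $dy\,dz=z\,d\tau\,dz$,

$$E\le CM^2\eta^{-4}\ell^{-2}=CL^{22}\ell^{-2}.$$

*The total current.* Let $\zeta=\min(1,z/D)$, where $D=\max\big(\ell,|r-R|/(R+b)\big)$. This function equals $1$ on the support of $u$ and at $z=1$. By (4) and (3),

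$$Q=\int K\nabla\theta\cdot\nabla\zeta,\qquad\text{so}\qquad Q\le\int K|\nabla\zeta|^2\le CL .$$

*The wall temperature.* Let $\alpha(z)$ rise from $0$ to $1$, with $\alpha'=1/(Lz)$ on $(2\ell,\frac12)$ and $\alpha'=0$ elsewhere. Let $\beta(\tau)$ fall linearly from $1$ to $0$ on $(a/4,3a/4)$ and be constant elsewhere. Put $G=B'/\int B'^2$ and

$$\xi=\alpha(z)\beta(\tau)G(\rho/\eta).$$

Then $\|\nabla\xi\|_2\le C\eta^{-1}L^{1/2}$, and

$$u\cdot\nabla\xi\;dy\wedge dz=M\,(B'G)(\rho/\eta)\;d(\rho/\eta)\wedge d(\alpha\beta).$$

On the ring $\eta\le\rho\le2\eta$, the product $\alpha\beta$ varies in only two places.

- Along the wall, where $\tau\le C\eta$ and $2\ell<z<\frac12$, it equals $\alpha$.
- Along the cold plate, where $1-z\le C\eta$ and $a/4<\tau<3a/4$, it equals $\beta$.

In each place $\rho$ is monotone across the ring, and $\int B'G=1$. Therefore $\int\theta\,u\cdot\nabla\xi=PM(\theta_1-\theta_2)$, where $\theta_1$ and $\theta_2$ are averages of $\theta$ over these two pieces. Their lengthwise weights are $\alpha'\,dz$ and $|\beta'|\,d\tau$.

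Let $\hat\theta(z)$ be the azimuthal mean of $\theta$ on $\Sigma$. Integrate $\nabla\theta$ across the gaps to the boundary, whose widths are at most $C\eta z$ and $C\eta$. Since $\int\alpha'^2z\,dz\le1$, this gives

$$\Big|\theta_1-\int\alpha'\hat\theta\,dz\Big|+|1-\theta_2|\le C(\eta Q)^{1/2}.$$

Together with (11), we obtain

$$1-\int\alpha'\hat\theta\,dz\le CQ^{1/2}\Big(\eta^{1/2}+\frac{L^{1/2}}{M\eta}\Big)\le\frac CL .$$

*The wall current.* Use (4) with the function of Section 3, taking both its lengths equal to $\epsilon$, and let $\epsilon\to0$. The left side tends to $J$. The fluid term tends to zero, because $\|\nabla\varphi\|_{L^2(\Omega)}$ is bounded and its support shrinks.

In the wall, apply (6) with $f=\theta$, and then Fatou's lemma. This gives

$$J\ge Pk\int_0^1\frac{(1-z)\,\hat\theta(z)}{b\sinh(\pi z/2b)}\,dz\ge\frac{2Pk}\pi L\int\alpha'\hat\theta\,dz-C\ge\frac{2Pk}\pi L-C .$$

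Finally choose $\ell$ so that $CL^{22}\ell^{-2}=\mathcal E$. Then $2L\ge\ln\mathcal E-22\ln\ln\mathcal E-C$. ∎

### 4.3 Optimality of the exponent 1/5

**Theorem 3.** *Fix $\Gamma$ and $W_0>0$, and put $Y=(W^2\mathcal E)^{1/5}$. There are positive constants $c$ and $C$, depending only on $\Gamma$ and $W_0$, such that*

$$cY\le J^*(\mathcal E)\le CY\qquad\text{whenever }W\ge W_0\text{ and }CW\le Y\le ck .$$

*The lower bound is attained by flows with $Nu\le CJ$.*

The stated range is wide when the wall is thin. The construction adapts Kumar's branching pipes [17].

*Proof.* The upper bound is (10) with $\mathcal E$ in place of $Ra\,Nu$.

For the lower bound, let $\eta$ be a small constant and let $\ell$ be small. Choose $h\in[\eta\ell/2,\eta\ell]$ with $2\pi R/h$ an integer. Choose $\delta=2^{-N}h$ between $h^2/2W$ and $h^2/W$. Assume for now that $b\le h$.

*Model blocks.* Fix smooth nonnegative functions $m_\pm(s,z)$ of unit integral, supported on disjoint small discs inside the unit square. Extend them periodically.

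In the block $(0,1)^2\times\{\frac12<y<1\}$ there are smooth incompressible fields $v_\pm$ with disjoint supports that avoid the lateral faces, such that

$$v_\pm=m_\pm(s,z)e_y\ \text{ near }y=1,\qquad v_\pm=m_\pm(2s,2z)e_y\ \text{ near }y=\tfrac12 .$$

To construct them, join each disc to its four copies by a thickened tree. In three dimensions the two trees can be kept apart. Cut off the prescribed fields inside each tree. The resulting divergence has zero integral, because the fluxes agree.

Bogovskii's lemma [18] removes this divergence. It states that a smooth function with zero integral and compact support in a connected open set is the divergence of a smooth field with compact support in that set.

The same argument gives two more blocks.

- An *elbow* turns the two pipes from the $y$ direction to the $z$ direction, keeping the profiles $m_\pm$.
- A *leaf* carries one incompressible field, equal to $(m_+-m_-)e_y$ near $y=1$ and to zero near $y=\frac12$.

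*Assembly.* Tile the band $\ell<z<\ell+h$ with squares of side $h$. Over each square, stack branching blocks of sides $h,h/2,\dots,2\delta$ towards the wall, and end with leaves of side $\delta$. The blocks are rescaled in size but not in amplitude.

Place elbows in $h<y<2h$ and continue the pipes vertically up to $z=\frac12$. Reflect the arrangement in $z=\frac12$ and reverse the reflected flow. Let $v=v_+-v_-$ outside the leaves, completed by the leaf fields.

Choose $\xi=\pm1$ on the supports of $v_\pm$ outside the leaves, and let it vanish near $\Sigma$. Use one fixed smooth cut-off for each model block, with matching end profiles. Summing over the blocks and the straight pipes gives

$$\|\nabla v\|_2^2+\|\nabla\xi\|_2^2\le C\Big(\frac h\delta+\frac1h\Big)\le C\,\frac h\delta .$$

Take $u=v/\delta$. Then

$$E\le Ch/\delta^3\le C\eta^{-5}W^3\ell^{-5}.$$

The flow vanishes for $z<\ell$. As in Theorem 2, the choice $\zeta=\min(1,z/\ell)$ gives $Q\le(1+W)/\ell\le CW/\ell$.

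*The wall temperature.* The function $v\cdot\nabla\xi=\nabla\cdot(\xi v)$ vanishes outside the leaves and is bounded by $C/\delta$. Its unnormalised integral is $2\delta^2$ on each lower leaf and $-2\delta^2$ on each upper leaf.

Let $\theta_1$ and $\theta_2$ be the means of $\theta$ over the lower and upper bands of $\Sigma$. Apply the Poincaré and trace inequalities on each cube of side $\delta$ containing a leaf, and sum. This gives

$$\int\theta\,v\cdot\nabla\xi=2Ph(\theta_1-\theta_2)+O\big(\sqrt{h\delta Q}\big).$$

By (11), $|\theta_1-\theta_2|\le C\sqrt{\delta Q/h}\le C\eta^{1/2}$.

Let $\Theta(z)$ be the mean of $\theta$ over the cross-section of the wall. The same inequalities on the wall section of width $b$ and height $h\ge b$ give

$$|\Theta(\ell)-\theta_1|+|\Theta(1-\ell)-\theta_2|\le C\sqrt{\frac{hQ}{kb}}\le C\eta^{1/2}.$$

Fix $\eta$ so small that $\Theta(1-\ell)-\Theta(\ell)\le\frac12$. Then $\Theta(\ell)\ge\frac14$ or $1-\Theta(1-\ell)\ge\frac14$. Reflecting the flow and exchanging $T$ with $\theta$ if necessary, we may assume the former.

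*The wall current.* For $z<\ell$ the maximum principle gives $\theta\le z/\ell$. By Lemma 1, $\mu$ has density at most $K/\ell$.

Apply (4) to $(1-z/\ell)_+\chi$, where $\chi$ has width $\ell$ in the fluid and equals $1$ in the wall. The left side is at most $J+P/2$. The wall contributes $W\Theta(\ell)/\ell$ to the right side, and the fluid contributes at least $-P/2$. Hence

$$J\ge\frac W{4\ell}-P .$$

Take $\ell=C_1W/Y$, with $C_1$ large enough that $E\le\mathcal E$. The condition $Y\ge CW$ makes $\ell$ small and absorbs $P$. The condition $Y\le ck$ ensures $b\le h$. Thus $J\ge cY$ and $Nu\le Q\le CY$. ∎

For these flows the wall carries a fixed fraction of the heat, whereas (1) predicts a fraction tending to zero as $Nu/W\to\infty$. So even for thin walls, (1) cannot be derived from the heat equation and the energy balance alone.

### 4.4 Prandtl number dependence

At large $Pr$ the momentum equation excludes such flows. Treating inertia as a perturbation of Stokes flow follows [10,11].

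**Theorem 4.** *Let $\varepsilon>0$ and $Ra^{-1/3}\le W\le Ra^{1/3}$. Every solution with $Pr\ge(Ra/W)^{1/3}Nu$ satisfies*

$$J\le C\,W^{1/2}Ra^{1/6+\varepsilon},$$

*where $C$ depends only on $\Gamma$ and $\varepsilon$.*

For $Nu\sim Ra^{1/3}$ this is the scaling (1), up to the factor $Ra^\varepsilon$.

*Proof.* Let $\mathcal Gf$ be the no-slip Stokes velocity in $\Omega$ driven by the force $f$. We use the regularity theorem of Maz'ya and Rossmann [19] in the form

$$\|\mathcal Gf\|_{W^{2,p}}\le C_{p,\Gamma}\|f\|_p,\qquad1<p<\infty .$$

The cylinder has no vertices, and its edges have angle $\omega=\pi/2$. Their edge condition $2-2/p<\pi/\omega$ therefore holds for all such $p$.

Fix a large $p$ and put

$$\delta=\min(1,R/2)\,Ra^{-1/(3-2/p)},\qquad\ell=\sqrt{W\delta}.$$

Then $\delta\le Ra^{-1/3}$ and $\delta\le\ell\le1$. In (5) take $\varphi=(1-z/\ell)_+^2\chi^2$, with $\chi=1$ in the wall. Integrating by parts as in Lemma 3 bounds the conductive terms by

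$$C\big(W/\ell+\ell/\delta+\delta/\ell\big)\le C\sqrt{W/\delta}.$$

Let $\mathcal N$ be the support of $\varphi$ in the fluid. Its volume is at most $C\ell\delta$. Let $v\in W^{2,n}$ be incompressible and vanish on $\partial\Omega$, where $1<n<\infty$.

Then $v_r$, $\nabla v_r$ and $v_z$ vanish on $\Sigma$, and $\nabla v_z$ vanishes on the plate. By Poincaré's inequality, the $L^n(\mathcal N)$ norms of $v_r$, $\nabla v_r$, $v_z$ and $\nabla v_z$ are at most $C\|v\|_{W^{2,n}}$ times $\delta^2$, $\delta$, $\delta\ell$ and $\ell$, respectively. Hence

$$\|v\cdot\nabla\varphi\|_n+\delta\|\nabla(v\cdot\nabla\varphi)\|_n\le C\delta\|v\|_{W^{2,n}} .\tag{12}$$

The weak momentum equation reads

$$u=Ra\,\mathcal G(Te_z)-Pr^{-1}\mathcal G(u\cdot\nabla u)-Pr^{-1}\partial_t\mathcal Gu .$$

Insert this in $\int\overline{Tu}\cdot\nabla\varphi$ and estimate the three terms.

*Buoyancy.* By (12) with $n=p$, this term is at most

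$$CRa\,\delta(\ell\delta)^{1-1/p}\le C(\ell/\delta)\,Ra\,\delta^{3-2/p}\le C\sqrt{W/\delta}.$$

*Nonlinearity.* We have $\|u\cdot\nabla u\|_{3/2}\le C\|\nabla u\|_2^2$. By (12) with $n=3/2$, this term is at most $CPr^{-1}\delta(\ell\delta)^{1/3}E$.

*Time derivative.* Put $\Psi=(\mathcal Gu)\cdot\nabla\varphi\in H^1_0(\Omega)$. By (12) with $n=6$ and Sobolev's inequality,

$$\|\nabla\Psi\|_2\le C(\ell\delta)^{1/3}\|\nabla u\|_2 .$$

Integrate by parts in time and use (2). This is justified by mollifying in time, since $T$ is bounded and $\partial_tT\in L^2_{loc}H^{-1}$. The end terms vanish on averaging because $\|u(t)\|_2$ is bounded. Thus

$$\overline{\int T\,\partial_t\Psi}=\overline{\int(\nabla T-uT)\cdot\nabla\Psi}.$$

Since $\|u\|_{L^2(\mathcal N)}\le C\delta\|\nabla u\|_2$, this term is at most $CPr^{-1}(\ell\delta)^{1/3}\big(\sqrt{EQ}+\delta E\big)$.

Now use $(\ell\delta)^{1/3}\le(W/Ra)^{1/6}$, $E\le Ra\,Nu$, $Q\le(1+W)Nu$ and the hypothesis on $Pr$. The last two terms are together at most

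$$CW^{1/2}\big(Ra^{1/6}+\sqrt{1+W}\big)\le CW^{1/2}Ra^{1/6}.$$

For $p$ large enough, $\sqrt{W/\delta}\le CW^{1/2}Ra^{1/6+\varepsilon}$. ∎

## 5. CONCLUDING REMARKS

The side-wall current can be controlled without any assumption on the bulk or on the boundary layers. For thin walls its largest value under the energy balance is of order $(W^2Ra\,Nu)^{1/5}$, in the range of Theorem 3. For every wall of fixed thickness, the growth is eventually at most logarithmic. By symmetry, the same bounds hold at the cold plate.

These results have limits. They describe how the current divides between plate and wall in a given cell. They do not compare its flow with that of a cell with an adiabatic wall, which may be in a different state [1,6]. Flanges and other junction designs are not covered.

The flows of Theorems 2 and 3 are not claimed to solve the momentum equation. For the steel-walled helium cell of [1], the bound (8) exceeds $Nu$ in the turbulent range, so it neither contradicts nor replaces the fit made there. Whether the square-root law holds as an upper bound for thin walls at Prandtl numbers of order one remains open.
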